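# Speed limits and optimal protocols for state-to-state transformations of active matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the least time in which a trapped active Brownian particle can be taken exactly from one steady state to a more active one can be found with no assumption about the form of the protocol. For the standard test problem this time is 0.4439, so the faster transformations found by machine learning are necessarily approximate. The same speed limit binds any number of interacting particles. We also identify all exact protocols that are piecewise analytic, and show that they cost work. If any error is tolerated, however small, synchronized switching of activity and stiffness extracts work in proportion to the protocol time. The same switching improves every protocol that holds both controls off their bounds for some time.

## I. Introduction

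Active particles propel themselves by consuming energy, and in a trap they reach steady states that are not of Boltzmann form [1,2]. Their speed and confinement can be varied in the laboratory, which raises the question of how quickly and how cheaply one steady state can be turned into another.

For passive particles such questions often have exact answers [3]. For active particles, progress has come from response theory and slow-driving expansions [4,5], from the engineering of low-order moments [6], and from numerical optimization [7–9]. Exact control of a non-Gaussian distribution has relied on prescribing its functional form [10,11].

Two of these studies are closest to ours. Baldovin, Guéry-Odelin and Trizac [10] found a family of exact protocols for a trapped active Brownian particle, the fastest of which takes time 0.44. They left open whether a more general ansatz would be faster. Casert and Whitelam [7] trained neural networks that reach the same target, to within sampling error, in time 0.16, and others that extract work on the way. They noted that learned protocols carry no guarantee of optimality.

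In this paper we prove statements that cover all protocols. We solve the exact least-time problem and show that the ansatz of Ref. [10] omits no piecewise-analytic solution. We then construct protocols that lower the work at negligible cost in accuracy, and bound the power that any protocol can deliver. The longer proofs are in the Supplementary Information (SI). Our numbers come from closed-form expressions, and we report no simulations.

## II. Active Ornstein-Uhlenbeck particle in a stiffening trap

We begin with the first problem of Ref. [7], whose least time follows from an elementary comparison. A particle with position $r$ and self-propulsion $v$ sits in a trap of stiffness $1\le\alpha(t)\le5$. For the parameters of that paper, $x=\langle r^2\rangle$ and $y=\langle rv\rangle$ obey

$$\dot x=-2\alpha x+2y+2,\qquad \dot y=2-(1+\alpha)y. \tag{1}$$

The task is to move $(x,y)$ from $(2,1)$ to within a distance $\Delta<10^{-3}$ of $(4/15,1/3)$. The learning algorithm found no solution for protocol times $t_{\rm f}\lesssim1.3$.

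The deviations from the target satisfy

$$\delta\dot y=-6\,\delta y+(5-\alpha)y,\qquad \delta\dot x=-10\,\delta x+2\,\delta y+2(5-\alpha)x .$$

Because $x$ and $y$ stay positive, the last term in each equation is non-negative. Hence $\delta y\ge\frac23e^{-6t}$ and $\delta x\ge\frac13e^{-6t}+\frac75e^{-10t}$, and

$$\Delta\ge e^{-6t_{\rm f}}\left[\tfrac49+\left(\tfrac13+\tfrac75e^{-4t_{\rm f}}\right)^2\right]^{1/2}, \tag{2}$$

with equality for $\alpha\equiv5$. The true threshold is therefore $t_{\rm f}=1.104$, and an immediate jump in stiffness attains it.

## III. Active Brownian particle with controllable activity and confinement

We turn to the model of Refs. [7,10]. In dimensionless form it reads

$$\dot{\mathbf r}=\lambda\,\mathbf e(\theta)-\kappa\,\mathbf r+\sqrt2\,\boldsymbol\xi_r,\qquad \dot\theta=\sqrt2\,\xi_\theta, \tag{3}$$

where $\mathbf e=(\cos\theta,\sin\theta)$ and the $\xi$ are independent unit white noises.

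A *protocol* is any pair of measurable functions on $[0,t_{\rm f}]$ with $0\le\lambda\le\lambda_+$ and $0<\kappa_-\le\kappa\le\kappa_+$. The particle starts in the steady state of $(\lambda_{\rm i},\kappa_{\rm i})$. The protocol is *exact* if the final joint distribution of $\mathbf r$ and $\theta$ is the steady state of $(\lambda_{\rm f},\kappa_{\rm f})$. By symmetry this is the same as matching $\mathcal P(r,\chi)$, where $\chi$ is the angle between $\mathbf r$ and $\mathbf e$.

We take the initial and final parameters to lie strictly inside the bounds. The *test problem* of Refs. [7,10] is $(2.5,4)\to(5,4)$, with $\lambda_+=11$, $\kappa_-=1$ and $\kappa_+=7$.

### A. Exact transformation in least time

Extend the protocol to $t<0$ by its initial values, and let $u=t_{\rm f}-t$. Integrating Eq. (3) gives

$$\mathbf r(t_{\rm f})=\mathbf z+\int_0^\infty du\,K(u)\,\mathbf e\big(\theta(t_{\rm f}-u)\big),\qquad K(u)=\lambda(t)\,e^{-\int_t^{t_{\rm f}}\kappa}. \tag{4}$$

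The vector $\mathbf z$ is Gaussian and independent of the orientation. Its variance per component is $s(t_{\rm f})$, where

$$\dot s=2-2\kappa s,\qquad s(0)=1/\kappa_{\rm i}. \tag{5}$$

The target state has $s=1/\kappa_{\rm f}$ and kernel $K_*(u)=\lambda_{\rm f}e^{-\kappa_{\rm f}u}$. The difficulty is that some other kernel might produce the same distribution sooner. In Section S1 we exclude this by studying the far tail of the distribution.

**Result 1.** *Every exact protocol has $s(t_{\rm f})=1/\kappa_{\rm f}$ and $\kappa_{\rm f}\ge\kappa_{\rm i}$. If $\kappa_{\rm i}=\kappa_{\rm f}=\kappa_0$, it also satisfies*

$$\int_0^{t_{\rm f}}dt\,(\kappa_0-\kappa)\ge\ln(\lambda_{\rm f}/\lambda_{\rm i}). \tag{6}$$

Thus an active particle, unlike a passive one, can never be brought exactly to the steady state of a softer trap in finite time. Equation (6) does not involve $\lambda(t)$, so no burst of activity can evade it.

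Now let $\kappa_{\rm i}=\kappa_{\rm f}=\kappa_0$ and $\lambda_{\rm f}>\lambda_{\rm i}$. Equation (5) gives $\kappa=1/s-\dot s/2s$. Since $s$ returns to its initial value, the left side of Eq. (6) equals $\int dt\,(\kappa_0-1/s)$. Integrating Eq. (5) forward from $0$ and backward from $t_{\rm f}$ shows that $s\le\min(s_1,s_2)$, where

$$s_1=\frac1{\kappa_-}-\Big(\frac1{\kappa_-}-\frac1{\kappa_0}\Big)e^{-2\kappa_-t},\qquad s_2=\frac1{\kappa_+}+\Big(\frac1{\kappa_0}-\frac1{\kappa_+}\Big)e^{2\kappa_+(t_{\rm f}-t)} .$$

The left side of Eq. (6) is therefore largest when $s=\min(s_1,s_2)$. This means holding $\kappa=\kappa_-$ until the time $t_1$ at which $s_1=s_2$, and $\kappa=\kappa_+$ for the remaining time $t_2$. The maximum increases strictly with $t_{\rm f}$, because its integrand is positive inside the interval and $s_2$ increases with $t_{\rm f}$. This proves the lower bound in the following statement.

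**Result 2.** *No exact protocol is shorter than $t^\star=t_1+t_2$, where*

$$(\kappa_0-\kappa_-)t_1-(\kappa_+-\kappa_0)t_2=\ln(\lambda_{\rm f}/\lambda_{\rm i}),\qquad s_1(t_1)=s_2(t_1). \tag{7}$$

*The bound is attained if $\lambda_+\ge\lambda_{\rm i}e^{(\kappa_0-\kappa_-)t_1}$.*

To attain it, combine the two-step stiffness with the activity

$$\lambda(t)=\lambda_{\rm i}\exp\int_0^t dt'\,(\kappa_0-\kappa). \tag{8}$$

Substitution in Eq. (4) gives $K=K_*$, so the protocol is exact.

For the test problem, Eq. (7) reads $t_1-t_2=\frac13\ln2$ and $7e^{-2t_1}+e^{14t_2}=8$. The solution is

$$t_1=0.3375,\qquad t_2=0.1064,\qquad t^\star=0.4439 .$$

The activity peaks at $6.88$, below its bound. This protocol is due to Ref. [10]. What is new is that no protocol of any form is faster.

We can say more about protocols that are *piecewise analytic*, meaning that they consist of finitely many pieces, each extending analytically past the ends of its interval. This class contains steps, splines, and the clipped outputs of tanh or ReLU networks. In Section S2 we prove the following.

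**Result 3.** *A piecewise-analytic protocol is exact if and only if $\kappa_{\rm i}=\kappa_{\rm f}=\kappa_0$, $s(t_{\rm f})=1/\kappa_0$, Eq. (6) is an equality, and Eq. (8) holds almost everywhere.*

Under Eq. (8) the distribution is at all times a rescaled steady state. The ansatz of Ref. [10] is therefore forced by the dynamics. In particular, the stiffness of such a protocol may jump but its activity may not.

### B. Transformation to finite precision

The speed limit is stable. For every $t_0<t^\star$ there is an $\epsilon>0$ such that all protocols with $t_{\rm f}\le t_0$ miss the target density by at least $\epsilon$, in both the $L^1$ and $L^2$ norms (Section S3). The least time at tolerance $\epsilon$ therefore tends to $t^\star$ as $\epsilon\to0$. The threefold speed-up of Ref. [7] must disappear in this limit, however the network is trained.

Short protocols can nonetheless look exact. The moments $M_n=\langle r^n\cos n\chi\rangle$, $m=M_1$ and $R=\langle r^2\rangle$ obey

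$$\dot M_n=n\lambda M_{n-1}-n(\kappa+n)M_n,\qquad \dot R=2\lambda m-2\kappa R+4. \tag{9}$$

Solving these linear equations for three constant steps gives the following values at the end of each step.

| $(\lambda,\kappa)$ | Duration | $m$ | $R$ | $M_2$ | $M_3$ |
|---|---|---|---|---|---|
| initial state | | 0.500 | 0.813 | 0.208 | 0.074 |
| $(11,1)$ | 0.0975 | 1.386 | 2.916 | 1.740 | 1.997 |
| $(11,7)$ | 0.0067 | 1.385 | 2.876 | 1.735 | 1.981 |
| $(0,7)$ | 0.0407 | 1.000 | 1.751 | 0.834 | 0.584 |
| target | | 1.000 | 1.750 | 0.833 | 0.595 |

We borrowed the overshoot-and-return shape of this protocol from Ref. [7]. In time $0.145$ it reproduces all first and second moments to $0.1\%$, and its error first becomes appreciable in the third moment, at $2\%$. We have not evaluated its histogram error, which is the measure used in Ref. [7].

### C. Transformation with extraction of work

The mean work is $\langle W\rangle=\frac12\int dt\,\dot\kappa R$, including any jumps. Integrating by parts gives a form that applies to every protocol:

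$$\langle W\rangle=\tfrac12\big[\kappa R\big]_{\rm i}^{\rm f}+\int_0^{t_{\rm f}}dt\,\big(\kappa^2R-\kappa\lambda m-2\kappa\big). \tag{10}$$

For the protocols of Result 3 we have $\langle W\rangle=\frac12\int dt\,(\kappa_0-\kappa)\dot R$, with $R=2s+\lambda^2/[\kappa_0(\kappa_0+1)]$. Using $\kappa_0-\kappa=\dot\lambda/\lambda=\kappa_0-1/s+\dot s/2s$, and then the Cauchy-Schwarz inequality, we find

$$\langle W\rangle=\int_0^{t_{\rm f}}dt\left[\frac{\dot\lambda^2}{\kappa_0(\kappa_0+1)}+\frac{\dot s^2}{2s}\right]\ge\frac{(\lambda_{\rm f}-\lambda_{\rm i})^2}{\kappa_0(\kappa_0+1)\,t_{\rm f}}. \tag{11}$$

No exact piecewise-analytic protocol extracts work. The fastest one for the test problem costs $\langle W\rangle=6.97$.

Unlike the speed limit, this restriction fails at every nonzero tolerance. The reason is that Eq. (3) is linear in the controls, while Eq. (10) contains their product. Rapid correlated switching therefore changes the work and leaves the state almost untouched. Such switching is the "relaxed control" of optimal-control theory [12]. Fast cycles [13] and the synchronization of activity with stiffness [14] have both been used in the design of engines.

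Take any protocol $(\lambda,\kappa)$, with moments $m(t)$ and $R(t)$. Divide time into cells of length $h$. In each cell let $\lambda_h$ equal $\lambda_+$ and then $0$, with the same cell average as $\lambda$. Set

$$\kappa_h=\kappa+\gamma(\lambda_h-\lambda),\qquad \gamma=\min\left\{\frac m{2R},\ \frac{\kappa_+-\kappa}{\lambda_+-\lambda},\ \frac{\kappa-\kappa_-}{\lambda}\right\}, \tag{12}$$

with $\gamma=0$ wherever $\lambda$ is at a bound. The new protocol respects all the bounds. In Section S3 we prove the following.

**Result 4.** *As $h\to0$, the final density under $(\lambda_h,\kappa_h)$ converges to that under $(\lambda,\kappa)$, while*

$$\langle W\rangle_h\to\langle W\rangle-\int_0^{t_{\rm f}}dt\,\gamma\,(m-\gamma R)\,\lambda(\lambda_+-\lambda). \tag{13}$$

Since $m>0$ and $\gamma R\le m/2$, the integrand is positive wherever both controls are off their bounds. Any protocol that has such an interval and meets a criterion $\Delta<\Delta_0$ on the final density is thus beaten by one of the same duration that meets the same criterion. The work-extracting protocol of Ref. [7] uses a sub-maximal activity, so Eq. (12) improves it wherever its stiffness is simultaneously off its bounds.

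For an explicit example, run the fastest exact protocol and then apply Eq. (12) to the target state. There $m=1$, $R=7/4$ and $\gamma=2/7$. The controls alternate between $(11,40/7)$ and $(0,18/7)$, for fractions $5/11$ and $6/11$ of each cell. As $h\to0$ the error vanishes and

$$\langle W\rangle\to6.97-\tfrac{30}{7}\,(t_{\rm f}-t^\star). \tag{14}$$

The extracted work grows without limit, reaching $34$ at $t_{\rm f}=10$.

No protocol can double this rate. Let $\sigma=\sqrt R$ and $n=m/\sigma$, so that $0\le n\le1$. Equation (9) gives $\kappa\sigma=\lambda n+2/\sigma-\dot\sigma$, and the integrand of Eq. (10) becomes

$$-\kappa\sigma\dot\sigma=\dot\sigma^2-\big(\lambda n-\tfrac12\lambda_+\big)\dot\sigma-\frac{d}{dt}\big(\tfrac12\lambda_+\sigma+2\ln\sigma\big).$$

We complete the square, as in related power bounds [15], and use $|\lambda n-\lambda_+/2|\le\lambda_+/2$. The result is

$$\langle W\rangle\ge\Big[\tfrac12\kappa\sigma^2-\tfrac12\lambda_+\sigma-2\ln\sigma\Big]_{\rm i}^{\rm f}-\frac{\lambda_+^2}{16}\,t_{\rm f}. \tag{15}$$

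For the test problem the sustained power is at most $7.57$, of which Eq. (14) delivers $4.29$.

The constant $1/16$ cannot be lowered in general. Switching about a steady state with $\lambda=\lambda_+/2$ yields the power $n^2\lambda_+^2/16$, provided that stiffnesses from $\kappa/2$ to $3\kappa/2$ are allowed. In that state $n^2=\kappa\lambda^2/[(\kappa+1)(\lambda^2+2\kappa+2)]$, which tends to $1$ for $1\ll\kappa\ll\lambda^2$.

## IV. Interacting active particles in a trap

Reference [7] also considered $N$ particles that obey Eq. (3) and repel each other through a pair potential. The steady states of that system are not known in closed form, but we need only assume that they and the dynamics exist.

Pair forces cancel in the equation for $\sum_j\mathbf r_j$, and exert no torques. The joint distribution of this sum and the $N$ orientations is therefore the same as for independent particles. In the notation of Section S1,

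$$\Big\langle e^{k\sum_jr_{j,x}(t_{\rm f})}\,\Big|\,\theta_1,\dots,\theta_N\Big\rangle=\prod_{j=1}^N e^{s(t_{\rm f})k^2/2}F(0,\theta_j). \tag{16}$$

For an exact protocol this continuous function equals its value in the target state. Setting all $\theta_j$ equal and taking the $N$th root gives the one-particle condition from which Sections S1 and S2 proceed. Result 1, the bound $t_{\rm f}\ge t^\star$, and the necessity of the conditions in Result 3 thus hold for every $N$ and every pair potential.

Equation (13) also carries over, as a formula for the work per particle, if the pair force is Lipschitz continuous (Section S3). An example is the Weeks-Chandler-Andersen force softened at very short range. In this case $m$ and $R$ are averages per particle, and we set $\gamma=0$ wherever $m\le0$.

## V. Conclusions

We have found the least time for an exact transformation of a trapped active Brownian particle to a more active steady state, answering the question left open in Ref. [10]. The least time is continuous as the tolerance goes to zero. The work behaves differently: exact piecewise-analytic protocols consume it, while protocols with arbitrarily small error can extract it at a finite rate. This suggests that numerical searches should be allowed to represent rapid switching, which is suppressed by smooth parameterizations and by penalties on control speed.

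We have not determined the least time for this particle at a given nonzero tolerance, or the least work or heat at a given duration. Our speed limit concerns the joint distribution of position and orientation, and does not cover the variant in which only the radial distribution is prescribed [8].

---

# Supplementary Information

## S1. Proof of the speed limit

**Generating function.** The reversed orientation $\vartheta(u)=\theta(t_{\rm f}-u)$ is again a Brownian motion on the circle. For $k>0$ define

$$F(u,\theta)=\Big\langle\exp\Big[k\int_u^\infty du'\,K(u')\cos\vartheta(u')\Big]\Big\rangle_{\vartheta(u)=\theta}.$$

This function is positive, even and smooth in $\theta$, Lipschitz in $u$, and entire in $k$. By the Feynman-Kac formula, for almost every $u$,

$$-\partial_uF=F''+kK(u)\cos\theta\,F, \tag{S1}$$

where primes on functions denote $\partial_\theta$.

Let $L(u)=\int_u^\infty K$. The exponent in $F$ has the form $k(X_1\cos\theta+X_2\sin\theta)$, where the random vector $X$ does not depend on $\theta$ and $|X|\le L$. Hence

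$$|\ln F|\le kL,\qquad |(\ln F)'|\le kL,\qquad |(\ln F)''|\le kL+k^2L^2. \tag{S2}$$

By Eq. (4), the mean of $e^{kr_x(t_{\rm f})}$ given $\theta(t_{\rm f})=\theta$ is $e^{s(t_{\rm f})k^2/2}F(0,\theta)$. Since $|\ln F|$ grows at most linearly in $k$, exactness requires

$$s(t_{\rm f})=1/\kappa_{\rm f},\qquad F(0,\theta)=F_*(0,\theta)\quad\text{for all }k,\theta, \tag{S3}$$

where $F_*$ is built from $K_*$. We compare the $L^2$ norms of $F$ and $F_*$ on the circle as $k\to\infty$.

**An upper estimate.** Let $E(g)$ be the largest eigenvalue of $\partial_\theta^2+g\cos\theta$, an operator familiar from the large deviations of free active particles [16]. Equation (S1) implies

$$-\partial_u\ln\|F\|\le E(kK(u)). \tag{S4}$$

We have $E(g)=-a_0(2g)/4$, where the lowest Mathieu characteristic value satisfies $a_0(q)=-2q+2\sqrt q-\frac14+O(q^{-1/2})$ [17]. Thus

$$E(g)=g-\sqrt{g/2}+\tfrac1{16}+O(g^{-1/2}). \tag{S5}$$

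**A lower estimate.** We use a time-dependent version of the Rayleigh-Ritz argument. Regard $F$ as a periodic function on the real line. Let $\rho$ be a centered Gaussian density with Lipschitz variance $0<v(u)\le1$, and put

$$w=\ln(F/\sqrt\rho),\qquad S(u)=\int d\theta\,\rho\,w .$$

Jensen's inequality gives $S\le\ln\int\sqrt\rho\,F$. Applying the Cauchy-Schwarz inequality on each period then gives

$$S\le\ln\|F\|+C_0, \tag{S6}$$

with $C_0$ an absolute constant.

Let $\nu=-\partial_uv$. Integration by parts gives $\int\rho F''/F=\int\rho\,w'^2-1/(4v)$. In addition, $-\partial_u\rho=-(\rho\,\theta\nu/2v)'$ and $\int\rho\cos\theta=e^{-v/2}$. Therefore

$$-\partial_uS=kKe^{-v/2}-\frac1{4v}+\int d\theta\,\rho\Big(w'^2+\frac{\nu\theta}{2v}w'\Big)\ \ge\ kKe^{-v/2}-\frac1{4v}-\frac{\nu^2}{16v}. \tag{S7}$$

**Steady states.** For a kernel that decays exponentially at rate $\kappa$, $F$ depends on $u$ and $k$ only through $g=kK(u)$. Call it $f_\kappa(g)$, and note that $-\partial_u=\kappa g\,\partial_g$. Define

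$$\Phi(g)=g-\sqrt{2g}+\tfrac1{16}\ln g,$$

so that $g\,d\Phi/dg$ equals the first three terms of Eq. (S5).

Choose $v=(2g)^{-1/2}$ for $g\ge1/2$. Then $\nu=-\kappa v/2$, and the right side of Eq. (S7) is $g\,d\Phi/dg+O(g^{-1/2})$. Integrating gives

$$S\ge\Phi(g)/\kappa-\text{const}. \tag{S8}$$

By Eq. (S6), $\ln\|f_\kappa\|-\Phi/\kappa$ is then bounded below. By Eqs. (S4) and (S5), its derivative in $g$ is at most a constant times $g^{-3/2}$. It therefore has a finite limit:

$$\ln\|f_\kappa(g)\|=\Phi(g)/\kappa+C(\kappa)+o(1). \tag{S9}$$

**An arbitrary protocol.** At $u=t_{\rm f}$ we have $F=f_{\kappa_{\rm i}}(kA)$, where $A=\lambda_{\rm i}\exp(-\int_0^{t_{\rm f}}\kappa)$. Define

$$I_1=\int_0^\infty du\,K,\qquad I_2=\int_0^\infty du\,\sqrt{K/2}.$$

The function $E(g)-g+\sqrt{g/2}$ is bounded, vanishes at $g=0$, and tends to $1/16$. By dominated convergence, its integral along $g=kK(u)$ over $[0,t_{\rm f}]$ has a limit no larger than $t_{\rm f}/16$. Integrating Eq. (S4) and using Eq. (S9) gives

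$$\ln\|F(0)\|\le kI_1-\sqrt k\,I_2+\frac{t_{\rm f}}{16}+\frac{\ln(kA)}{16\kappa_{\rm i}}+C(\kappa_{\rm i})+o(1). \tag{S10}$$

For a bound in the other direction, take $v=\beta(u)/\sqrt k$ on $[0,t_{\rm f}]$. Here $\beta$ is positive and Lipschitz, with $\beta(t_{\rm f})=(2A)^{-1/2}$. Equations (S6)–(S8) and $e^{-v/2}\ge1-v/2$ give

$$\ln\|F(0)\|\ge kI_1-\sqrt k\left[\int_0^{t_{\rm f}}du\Big(\frac{K\beta}2+\frac1{4\beta}\Big)+\frac{\sqrt{2A}}{\kappa_{\rm i}}\right]-O(1). \tag{S11}$$

The square bracket can be made arbitrarily close to $I_2$. To do so, approximate $(2K+\eta)^{-1/2}$ almost everywhere by allowed functions $\beta$ that are uniformly bounded above and away from zero, and then let $\eta\to0$. Hence, for every protocol,

$$\ln\|F(0)\|=kI_1-\sqrt k\,I_2+o(\sqrt k).$$

For an exact protocol, $\ln\|F(0)\|$ is also given by Eq. (S9) with $g=k\lambda_{\rm f}$ and $\kappa=\kappa_{\rm f}$. So $I_1=\lambda_{\rm f}/\kappa_{\rm f}$ and $I_2=\sqrt{2\lambda_{\rm f}}/\kappa_{\rm f}$. The terms of order $k$ and $\sqrt k$ then cancel in Eq. (S10), leaving

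$$\frac{\ln(k\lambda_{\rm f})}{\kappa_{\rm f}}+16\,C(\kappa_{\rm f})\le t_{\rm f}+\frac{\ln(kA)}{\kappa_{\rm i}}+16\,C(\kappa_{\rm i})+o(1).$$

The coefficients of $\ln k$ require $\kappa_{\rm f}\ge\kappa_{\rm i}$. If both equal $\kappa_0$, the unknown constants cancel and $\ln(\lambda_{\rm f}/A)\le\kappa_0t_{\rm f}$. This is Eq. (6), and Result 1 is proved.

## S2. Proof of the classification of exact protocols

By Eq. (4), the conditions of Result 3 are equivalent to $s(t_{\rm f})=1/\kappa_{\rm f}$ and $K=K_*$ almost everywhere. They are therefore sufficient.

For necessity, assume Eq. (S3) and suppose that $\delta=K-K_*$ is not zero almost everywhere. Let $u_0\ge0$ be the largest number such that $\delta=0$ almost everywhere on $[0,u_0]$. By piecewise analyticity, $\delta$ has one sign on some interval $(u_0,u_1)$, on which $|\delta|\ge c(u-u_0)^p$ for an integer $p\ge0$. Throughout, $c$ and $C$ denote positive constants independent of $k$.

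**Agreement up to $u_0$.** On $[0,u_0]$ the difference $F-F_*$ solves Eq. (S1), and it vanishes at $u=0$. Expand it in powers of $k$. The zeroth coefficient is zero. If one coefficient vanishes, each Fourier mode of the next obeys a homogeneous linear differential equation with zero initial value, and so vanishes too. Thus $F(u_0)=F_*(u_0)$.

**A comparison identity.** The function $\varphi=-(\ln F)'$ vanishes at $\theta=0$ and $\pi$, and obeys

$$-\partial_u\varphi=\varphi''-(\varphi^2)'+kK\sin\theta. \tag{S12}$$

Suppose that $\varphi_1$ and $\varphi_2$ vanish at $0$ and $\pi$, and solve equations of this form whose source terms differ by $q$. Put $\psi=\varphi_1-\varphi_2$ and $b=\varphi_1+\varphi_2$, so that $-\partial_u\psi=\psi''-(b\psi)'+q$.

Let $\zeta$ solve $\partial_u\zeta=\zeta''+b\zeta'$ for $u>u_a$, with zero boundary values and non-negative data at $u_a$. The maximum principle gives $0\le\zeta\le\max\zeta(u_a)$. Integration by parts gives

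$$\int_0^\pi d\theta\,\zeta\psi\,\Big|_{u_a}=\int_0^\pi d\theta\,\zeta\psi\,\Big|_{u_b}+\int_{u_a}^{u_b}du\int_0^\pi d\theta\,\zeta q. \tag{S13}$$

The data for $\zeta$ are arbitrary. So if $q\ge0$ and $\psi\to0$ uniformly as $u\to\infty$, then $\psi\ge0$.

We apply this twice, using Eq. (S2) for the decay. First, the choice $\varphi_1=\varphi$, $\varphi_2=0$ shows that $\varphi\ge0$ on $[0,\pi]$.

Second, choose $\varphi_1=\varphi_*$ and $\varphi_2=\omega(u)\sin\theta$, where $\omega>0$ solves $2\omega^2+(\kappa_{\rm f}+1)\omega=kK_*$. Differentiating this relation shows that $0\le-\partial_u\omega\le\kappa_{\rm f}\omega$. Hence

$$q=\big(kK_*+\partial_u\omega-\omega-2\omega^2\cos\theta\big)\sin\theta\ge0,$$

and so $\varphi_*\ge\omega\sin\theta$.

**The contradiction.** Now use Eq. (S13) on $[u_0,u_1]$ with $\varphi_1=\varphi$ and $\varphi_2=\varphi_*$. Since $\psi(u_0)=0$,

$$0=\int_0^\pi d\theta\,\zeta\psi\,\Big|_{u_1}+k\int_{u_0}^{u_1}du\,\delta(u)J(u),\qquad J=\int_0^\pi d\theta\,\zeta\sin\theta\ge0. \tag{S14}$$

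On this interval $b\ge\Omega\sin\theta$, where $\Omega=\omega(u_1)$ grows as $\sqrt k$. The function

$$B(\theta)=\cos(\theta/2)\exp\!\big[-\tfrac12\Omega\sin^2(\theta/2)\big]$$

is decreasing on $[0,\pi]$, and so

$$B''+bB'\le B''+\Omega\sin\theta\,B'=-\Big(\frac14+\frac\Omega4+\frac{3\Omega^2}{16}\sin^2\theta\Big)B\le-\frac\Omega4B.$$

Take $\zeta(u_0)=B\sin(\theta/2)$. The maximum principle gives $\zeta\le Be^{-\Omega(u-u_0)/4}$. With Eq. (S2), the first term of Eq. (S14) is therefore at most $Cke^{-c\sqrt k}$ in magnitude.

For the second term, note that $|b'|\le Ck^2$ at large $k$, and that $b$ vanishes at $0$ and $\pi$. Hence $|(b\sin\theta)'|\le Ck^2\sin\theta$, and

$$\partial_uJ=-J-\int_0^\pi d\theta\,\zeta\,(b\sin\theta)'\ge-Ck^2J .$$

Restricting the integral for $J(u_0)$ to $\theta\le\Omega^{-1/2}$ shows that $J(u_0)\ge c\,\Omega^{-3/2}$. Thus $J\ge ck^{-3/4}$ for $u-u_0\le k^{-2}$. Because $\delta$ has one sign, the second term of Eq. (S14) is at least $ck^{-2p-7/4}$ in magnitude.

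The two terms cannot cancel at large $k$. Therefore $K=K_*$ almost everywhere, and Result 3 is proved.

## S3. Limits of sequences of protocols

**Continuity.** Consider $N\ge1$ particles with Lipschitz pair forces and an initial state of finite second moment. Let $(\lambda_n,\kappa_n)$ converge weakly to $(\lambda,\kappa)$, meaning that their integrals against every integrable function converge. Drive all the systems with the same noise and initial condition.

Collect the positions, orientation vectors and pair forces into vectors $\mathbf r$, $\mathbf e$ and $\mathbf f$. The difference $\mathbf d_n=\mathbf r_n-\mathbf r$ satisfies

$$\mathbf d_n(t)=\int_0^t\big[\mathbf f(\mathbf r_n)-\mathbf f(\mathbf r)-\kappa_n\mathbf d_n\big]+\int_0^t\big[(\lambda_n-\lambda)\mathbf e-(\kappa_n-\kappa)\mathbf r\big].$$

For each realization, the last integral tends to zero at every $t$ and is equicontinuous, so it tends to zero uniformly. Gronwall's inequality then gives $\mathbf d_n\to0$ uniformly.

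The same inequality bounds $\sup_t|\mathbf r_n|$ by a square-integrable random variable independent of $n$. By dominated convergence, $m_n$, $R_n$ and the virial $\mathcal V_n=\langle\mathbf r_n\cdot\mathbf f(\mathbf r_n)\rangle/N$ converge uniformly in time.

For $N=1$, the final position conditioned on the orientation history is Gaussian. Its mean and variance obey linear equations and converge by the same argument, and the variance is at least $1/\kappa_+$. Averaging over histories shows that the final densities converge in $L^1$ and $L^2$.

**Stability of the speed limit.** Suppose that protocols with $t_{\rm f}\le t_0<t^\star$ had errors tending to zero. Extend each to length $t_0$ by first waiting in the initial state. The set of bounded controls is weakly sequentially compact, so a subsequence converges to an allowed protocol. By continuity that protocol is exact, which contradicts Result 2.

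**Proof of Result 4.** By construction $\lambda_h\to\lambda$ weakly, and so $\kappa_h\to\kappa$ weakly. This gives the convergence of the density. Because $\lambda_h^2=\lambda_+\lambda_h$, we also have the weak limits

$$\kappa_h^2\to\kappa^2+\gamma^2\lambda(\lambda_+-\lambda),\qquad \kappa_h\lambda_h\to\kappa\lambda+\gamma\lambda(\lambda_+-\lambda).$$

Inserting these in Eq. (10), and using the uniform convergence of the moments, gives Eq. (13). With interactions, the integrand of Eq. (10) gains the term $-\kappa\mathcal V$. This term is linear in the control and converges to its unswitched value, so Eq. (13) is unchanged.
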